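\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Matching deficiency in Steiner systems]{Unbounded Matching Deficiency in Steiner Systems of Every Block Size at Least Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montgomery proved that every large Steiner triple system has a matching missing at most four points. Kelly conjectured that, for every fixed block size $k$, each Steiner system $S(2,k,n)$ has a matching missing $O(1)$ points, and even has chromatic index $(n+O(1))/(k-1)$.

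We show that both assertions fail for every $k\ge5$. We also construct, for every $k\ge4$, $D$-regular linear $k$-uniform hypergraphs on $n$ vertices in which each matching misses $\Omega((n/D)\log^{k-3}D)$ vertices. This improves the lower bound $\Omega(n/D)$ in the problem of Alon, Kim and Spencer.

Our proofs adapt the lattice-preparation method, which Han and Zhao introduced to remove a divisibility obstruction, in order to create one. We prescribe the blocks through a set of exceptional points, correct the divisibility of what remains, and complete the design cluster by cluster. The main new ingredient is a family of exceptional blocks whose residues can cancel only if two of the blocks intersect.
\end{abstract}

\maketitle

\section{Introduction}

Many questions about designs and Latin squares ask for a large matching in a very regular hypergraph. The semi-random method usually gives a matching that covers almost every vertex. It is much harder to decide how many vertices must really be left over.

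A \emph{$k$-graph} is a hypergraph whose edges all have size $k$. It is \emph{linear} if any two edges share at most one vertex. A \emph{matching} is a set of pairwise disjoint edges, and the \emph{deficiency} $\df(H)$ of a $k$-graph $H$ is the least number of vertices left uncovered by a matching. The \emph{chromatic index} $\chi'(H)$ is the least number of matchings whose union is $E(H)$. If $H$ is $D$-regular on $n$ vertices, then counting edges gives
\begin{equation}\label{eq:chi}
\chi'(H)\ge \frac{Dn}{n-\df(H)}\ge D+\frac Dn\df(H).
\end{equation}
We write $H-Z$ for the subhypergraph induced on $V(H)\setminus Z$.

\subsection{Matchings in Steiner systems}

A \emph{Steiner system} $S(2,k,n)$ is a $k$-graph on $n$ points in which every pair of points lies in exactly one edge, or \emph{block}. It is linear and $(n-1)/(k-1)$-regular.

Brouwer~\cite{Br} conjectured in 1981 that every $S(2,3,n)$ has deficiency at most $4$. Alon, Kim and Spencer~\cite{AKS} proved the bound $O(n^{1/2}\log^{3/2}n)$, and Keevash, Pokrovskiy, Sudakov and Yepremyan~\cite{KPSY} reduced it to $O(\log n/\log\log n)$. Montgomery~\cite{Mo} then confirmed the conjecture for large $n$. For $k\ge4$, Kang, K\"uhn, Methuku and Osthus~\cite{KKMO} proved the bound $n^{1-1/(k-1)-\eta}$ with $\eta=\Theta(k^{-3})$. Kelly proposed an extension of Brouwer's conjecture to all Steiner systems, which is recorded by Gould and Kelly~\cite{GK}. For systems $S(2,k,n)$ it reads as follows.

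\begin{conjecture}[Kelly, see \cite{GK}]\label{conj}
For fixed $k$, every Steiner system $S(2,k,n)$ has chromatic index $(n+O(1))/(k-1)$, and consequently has deficiency $O(1)$.
\end{conjecture}

We show that the conjecture fails for every block size from five onwards. As usual, $\log^*n$ is the number of times the logarithm must be applied to $n$ to reach a number at most $1$.

\begin{theorem}[Main result]\label{thm:main}
For every $k\ge5$ there is a constant $C$ such that, for infinitely many $n$, some Steiner system $S$ with block size $k$ and $n$ points satisfies
\[
\df(S)\ge\log^*n-C\qquad\text{and}\qquad \chi'(S)\ge\frac{n+\log^*n-C}{k-1}.
\]
\end{theorem}

Some comments on the statement are in order.
\begin{itemize}
\item There is no arithmetic condition on $k$. In particular, we do not need a finite geometry with lines of size $k$.
\item The deficiency is bounded for $k=2$ trivially, and for $k=3$ by~\cite{Mo}. So $k=4$ is the only block size for which its boundedness remains undecided.
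\item The usual modular argument cannot prove the theorem by itself, as we explain in Section~\ref{sec:ideas}.
\end{itemize}

\subsection{Matchings in regular linear hypergraphs}

Alon, Kim and Spencer~\cite{AKS} showed that a $D$-regular linear $k$-graph on $n$ vertices has deficiency at most $nD^{-1/(k-1)+o(1)}$, and asked whether this is tight. The exponent was improved for $k\ge4$ and $D$ not too small in~\cite{KKMO}. The best lower bound recorded in the survey~\cite{KKKMO} is $\Omega(n/D)$, attained by disjoint unions of Steiner systems. Theorem~\ref{thm:main} already improves this for $k\ge5$. If we ask only for regularity, we obtain a much faster rate, and we also reach $k=4$.

\begin{theorem}\label{thm:regular}
For every $k\ge4$ there is $c>0$ such that, for infinitely many $D$, there is a $D$-regular linear $k$-graph $H$ on $n\le D/c$ vertices with
\[
\df(H)\ge c\,\frac nD\log^{k-3}D\qquad\text{and}\qquad\chi'(H)\ge D+c\log^{k-3}D.
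\]
\end{theorem}

Thus for $k\ge4$, no bound of the form $\chi'\le\Delta+O(1)$, as in Vizing's theorem, holds for linear $k$-graphs of maximum degree $\Delta$.

\subsection{The main technical result}

Given $k\ge5$, we put
\begin{equation}\label{eq:const}
\kappa:=k-1,\qquad p:=\text{the least prime factor of }\kappa,\qquad h:=p^3k\kappa .
\end{equation}
Theorem~\ref{thm:main} follows by iterating an embedding theorem. It places a given Steiner system inside a larger one, so that the new points cannot repair the deficiency of the old system and in fact add to it.

\begin{theorem}[Main technical result]\label{thm:tech}
For every $k\ge5$ there is a constant $C$ with the following property. Let $S$ be an $S(2,k,s)$ with $s\ge C$ and $s\equiv k\pmod{p\kappa}$, and let $Z^*$ be a set of $h$ of its points. Then $S$ is a subsystem of some $S(2,k,s')$, denoted by $S'$, such that $s<s'\le\exp(Cs^3)$, $s'\equiv k\pmod{p\kappa}$ and
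\[
\df(S'-Z^*)\ge\df(S-Z^*)+1 .
\]
\end{theorem}

\subsection{Related works}

Lattices of index vectors and divisibility barriers were introduced to dense hypergraph matching by Keevash and Mycroft~\cite{KM}. Gan and Han~\cite{GH} added a second class of index vectors to account for edges through exceptional vertices.

Our starting point is the work of Han and Zhao~\cite{HZ} on random sparsifications of dense hypergraphs. They first choose the edges of the second class, with index vectors prescribed so that the remainder lies in the lattice of the first class. A uniform reserve of each index vector lets them realize a signed integer combination by actual edges. They then split the remainder into clusters, following Kelly, M\"uyesser and Pokrovskiy~\cite{KMP}, pass residues between the clusters, and apply a dense theorem in each one. We use this scheme to build a design, with the pairs of points playing the role of their vertices. Our dense theorem is due to Keevash~\cite{Ke}, and our use of absorbers for graph decompositions follows Barber, K\"uhn, Lo and Osthus~\cite{BKLO}.

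Ruling out matchings by summing labels in an abelian group is a classical device; see~\cite{Wa} for Latin squares and~\cite{BH} for triple systems. Our labels come from Reed--Muller codes, whose checks along lines make them locally correctable. The covering radius of the duals of locally correctable codes, which underlies Theorem~\ref{thm:regular}, was studied by Iceland and Samorodnitsky~\cite{IS}.

\section{Proof ideas}\label{sec:ideas}

\subsection{Proof outline for Theorem~\ref{thm:tech}}

Suppose that the points of a Steiner system have labels $\varphi(u)$ in a vector space over $\F_p$, and that the labels in each block sum to zero. Then the points missed by a matching have the same label sum as the whole point set. If the labels are matrices of rank at most one, the rank of this sum is a lower bound on the deficiency. However, adding up the $r$ blocks through a point $u$ shows that the sum equals $(1-r)\varphi(u)$, so this bound is useless.

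We therefore allow some blocks to have nonzero sums. The new points of $S'$ receive labels, and all blocks consisting of new points have sum zero. Apart from a few points of $Z^*$, each old point lies in blocks whose $\kappa$ new points have a nonzero sum, which we call the residue of the block. These blocks come in \emph{cells}. All blocks of a cell have the same residue, and every point of the cell lies in $p$ of them. The residues through each new point therefore cancel, as the identity above requires. On the other hand, any two blocks of a cell intersect, so a matching cannot use this cancellation.

We place the cells at random, so that residues from different cells are nearly independent. A matching which covers $j$ old points by such blocks then misses at least $j$ new points. Hence the deficiency does not drop, and a count modulo $k$ shows that it increases.

The main work is to complete the prescribed blocks to a Steiner system. There are too many labels to apply a dense theorem globally. We split the pairs into clusters with boundedly many labels each, and use absorbers to bring every cluster into the lattice generated by its zero-sum blocks.

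\subsection{Proof outline for Theorem~\ref{thm:regular}}

Here a divisibility barrier suffices. We start from the hypergraph of $k$-term progressions in $\F_p^m$ and delete a few vertices, so that the remaining label sum is far from zero. We restore regularity by passing degree surplus through clusters of bounded size. A reserve on each edge absorbs the negative corrections.

\medskip
Section~\ref{sec:prelim} contains the design theorems we use and the lattice-preparation lemma. In Section~\ref{sec:clusters} we decompose the clusters, and in Section~\ref{sec:gadget} we construct the cells and their absorber. Theorems~\ref{thm:tech}, \ref{thm:main} and~\ref{thm:regular} are proved in Sections~\ref{sec:tech}, \ref{sec:main} and~\ref{sec:regular}, respectively. We close with some open questions.

\section{Preliminaries}\label{sec:prelim}

We write $\alpha\ll\beta$ to mean that $\alpha$ is sufficiently small in terms of $\beta$. A \emph{clique} is a copy of $K_k$ unless another size is stated.

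Wilson~\cite{Wi} proved that an $S(2,k,s)$ exists for all large $s$ with $k-1\mid s-1$ and $k(k-1)\mid s(s-1)$. MacNeish~\cite{Mac} proved that there are $p-1$ mutually orthogonal Latin squares of order $\kappa$ if every prime factor of $\kappa$ is at least $p$. We use the latter in the following equivalent form.

\begin{lemma}\cite{Mac}\label{lem:net}
With $\kappa$ and $p$ as in \eqref{eq:const}, a set of size $\kappa^2$ has $p+1$ partitions into $\kappa$-sets such that any two sets from different partitions share exactly one element.
\end{lemma}

Let $G$ be a graph with a vertex partition $V_1,\dots,V_a$. An edge between $V_i$ and $V_j$ has \emph{type} $ij$, where $i=j$ is allowed. The \emph{edge vector} $c(G)$ lists the number of edges of each type. The \emph{degree vector} $d(u)\in\Z^a$ lists the number of neighbours of $u$ in each part. Given a set $I$ of types, we call $G$ \emph{$(I,\Delta)$-complete} if it arises from the graph of all pairs with type in $I$ by deleting a subgraph of maximum degree at most $\Delta$.

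We need Keevash's theorem on generalised partite decompositions, but only for graphs and for nearly complete hosts.

\begin{theorem}\cite[Theorem 7.8]{Ke}\label{thm:keevash}
Let $J$ be a graph with vertex partition $J_1,\dots,J_a$, let $I$ be the set of types of its edges, and let $1/n\ll\eps\ll1/|V(J)|$. Let $G$ be an $(I,\eps n)$-complete graph with parts satisfying $n/|V(J)|\le|V_i|\le n$. Suppose that $c(G)$ is an integer multiple of $c(J)$, and that for each $i$ and $u\in V_i$, the vector $d(u)$ is an integer combination of the degree vectors of the vertices in $J_i$. Then $G$ decomposes into copies of $J$ in which each $J_i$ is mapped into $V_i$.
\end{theorem}

The \emph{index vector} of a clique $K$ is $\bv=(|K\cap V_1|,\dots,|K\cap V_a|)$. Its edge vector $c(\bv)$ has coordinates $v_iv_j$ for $i\ne j$ and $\binom{v_i}2$ for $i=j$. A vertex of $K$ in $V_i$ has degree vector $\bv-\be_i$ in $K$.

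\begin{definition}
Let $\cT$ be a set of index vectors of cliques. We call $G$ \emph{$\cT$-divisible} if $c(G)$ lies in the lattice generated by $\{c(\bv):\bv\in\cT\}$, and for each $i$ and $u\in V_i$, the vector $d(u)$ lies in the lattice generated by $\{\bv-\be_i:\bv\in\cT,\ v_i>0\}$.
\end{definition}

Deleting a clique with index vector in $\cT$ preserves $\cT$-divisibility. The next proof uses the reserve argument of~\cite{HZ}.

\begin{lemma}[Lattice preparation]\label{lem:prep}
Let $\cT$ be a set of index vectors of cliques which together meet all $a$ parts, and let $I$ be the set of edge types occurring in these cliques. Let $\rho_1,\dots,\rho_a$ be positive integers. Define $c^*$, supported on $I$, by $c^*_{ij}=\rho_i\rho_j$ for $i\ne j$ and $c^*_{ii}=\rho_i^2/2$. Suppose that $c^*=\sum_{\bv\in\cT}w_\bv c(\bv)$ with all $w_\bv>0$.

Let $1/t\ll\eps$, with $\eps$ sufficiently small in terms of these data. Then every $\cT$-divisible $(I,\eps t)$-complete graph $G$ with $|V_i|=\rho_it$ decomposes into cliques with index vectors in $\cT$.
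\end{lemma}

\begin{proof}
We may take the weights to be rational, say $w_\bv=n_\bv/n_0$ with positive integers $n_\bv$ and $n_0$. Let $J$ be the vertex-disjoint union of $n_\bv$ cliques with index vector $\bv$, over all $\bv\in\cT$. Then $c(J)=n_0c^*$. By scaling, we may assume that $|V(J)|\ge\max_i\rho_i$.

Put $\ell:=\lfloor t^2/n_0\rfloor$. The vector $c(G)-\ell c(J)$ has norm $O(\eps t^2)$ and lies in the fixed lattice generated by the $c(\bv)$. Hence it equals $\sum_\bv b_\bv c(\bv)$ for integers $b_\bv$ with $|b_\bv|\le b$, where $b=O(\eps t^2)$ is an integer. Thus
\[
c(G)=(\ell-b)c(J)+\sum_{\bv\in\cT}(bn_\bv+b_\bv)c(\bv),
\]
and all coefficients are nonnegative.

Greedily delete $bn_\bv+b_\bv$ edge-disjoint cliques with index vector $\bv$ for each $\bv\in\cT$, never using a vertex that already lies in $\sqrt\eps t$ deleted cliques. This is possible because, at any time, only $O(\sqrt\eps t)$ vertices are forbidden and the graph is $(I,O(\sqrt\eps t))$-complete. The remaining graph is $\cT$-divisible and has edge vector $(\ell-b)c(J)$. Theorem~\ref{thm:keevash} now applies.
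\end{proof}

\section{Zero-sum decompositions of clusters}\label{sec:clusters}

Until the end of Section~\ref{sec:main}, fix $k\ge5$ and the constants in \eqref{eq:const}. As $p\nmid k$, we may fix a power $q$ of $p$ with $q\equiv1\pmod k$. Let $\F:=\F_q$, and let $\omega\in\F$ have multiplicative order $k$. Implicit constants depend only on $k$.

A \emph{site} is a pair $(x,\lambda)\in\F^d\times\F$, with \emph{position} $x$ and \emph{weight} $\lambda$. Its \emph{label} is the matrix
\[
\varphi(x,\lambda):=\lambda\,\hat x\hat x^{\mathsf T},\qquad\text{where }\hat x:=(1,x)\in\F^{d+1}\text{ is a column vector}.
\]
Labels have rank at most one, and a nonzero label determines its site. Each vertex below is placed at a site, and inherits its position, weight and label.

\begin{definition}
A clique is \emph{zero-sum} if its labels sum to zero. It is \emph{vertical} if its vertices have the same position and their weights sum to zero. It is \emph{horizontal} if its sites are
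\begin{equation}\label{eq:hor}
\big(x+\omega^iy,\ \alpha\omega^i+\beta\omega^{2i}\big),\qquad i\in\Z_k,
\end{equation}
for some $x,y\in\F^d$ with $y\ne0$ and some $\alpha,\beta\in\F$. It is \emph{standard} if it is vertical or horizontal.
\end{definition}

Standard cliques are zero-sum. For horizontal cliques, this holds because each entry of the label in \eqref{eq:hor} is a linear combination of $\omega^i,\omega^{2i},\omega^{3i},\omega^{4i}$, and $k\ge5$.

Applying an affine map to the positions, while keeping the weights, changes each label by $\varphi\mapsto B\varphi B^{\mathsf T}$ for a fixed matrix $B$. So it preserves zero-sum cliques. It also preserves standard cliques, since a horizontal clique either stays horizontal or becomes vertical.

\begin{lemma}\label{lem:line}
Let $1/t\ll\eps\ll1/q$ with $\kappa\mid t$. Place $t$ vertices at each site whose position lies on a given affine line, and join all pairs with distinct positions. Delete edge-disjoint horizontal cliques whose union has maximum degree at most $\eps t$. Then the remaining graph decomposes into horizontal cliques.
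\end{lemma}

\begin{proof}
Take the sites as parts, and let $\cT$ consist of the index vectors of horizontal cliques. Fix two sites with distinct positions. For each ordered pair $i\ne j$ in $\Z_k$, exactly one quadruple $(x,y,\alpha,\beta)$ places these sites at $i$ and $j$ in \eqref{eq:hor}. The map $(x,y,\alpha,\beta)\mapsto(x,\omega y,\omega\alpha,\omega^2\beta)$ has orbits of size $k$ and preserves the set of sites. Taking one quadruple from each orbit, we obtain a multiset with support $\cT$ which covers each pair of sites with distinct positions exactly $\kappa$ times.

This gives the weights required in Lemma~\ref{lem:prep}. Since $\kappa\mid t$, summing over the multiset, or over its members through one site, also shows that the graph is $\cT$-divisible before the deletion. It remains so afterwards, and Lemma~\ref{lem:prep} applies.
\end{proof}

We next consider clusters which also contain the pairs with equal positions. Write $V_z$ for the set of vertices with label $z$, and put $r(u):=\deg(u)/\kappa$. Call a graph $G$ \emph{admissible} if the following hold for every vertex $u$ and all distinct nonzero labels $y,z$:
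\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $r(u)$ is an integer, and $\binom k2$ divides $e(G)$;
\item\label{D2} $p$ divides $r(u)$ and $\deg(u,V_z)$;
\item\label{D3} $p^2$ divides $e(V_y,V_z)$ and $e(V_z)$, and $p^3$ divides $\sum_{u'\in V_z}r(u')$.
\end{enumerate}
If $G$ and a subgraph of $G$ are both admissible, then so is their difference.

\begin{lemma}\label{lem:full}
Let $d\ge0$ and $1/t\ll\eps\ll1/q,1/(d+1)$. Place $t$ vertices at each site of $\F^d\times\F$. Let $G$ be obtained from an admissible graph on these vertices by deleting edge-disjoint vertical cliques, possibly none. If the complement of $G$ has maximum degree at most $\eps t$, then $G$ decomposes into zero-sum cliques. When $d=0$, these cliques are vertical.
\end{lemma}

\begin{proof}
Take the sets $V_z$ as parts. The part $V_0$ has size $q^dt$, and the others have size $t$. We specify an index vector by its coordinates at the nonzero labels, with the convention $v_0=k-\sum_{z\ne0}v_z$.

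Put $\gamma:=2$ if $p=2$, and $\gamma:=3$ otherwise. In the latter case $k$ is even, so in both cases $k-\gamma\ge3$. Let $\mathcal G$ consist of the vectors of all multisets of at most $\gamma$ nonzero labels which have a common position and sum to zero. We include the empty multiset. Let $\Lambda$ be the lattice generated by $\mathcal G$. We claim that
\begin{equation}\label{eq:pe}
p\,\be_z\in\Lambda\qquad\text{for every nonzero label }z.
\end{equation}
This is immediate if $p=2$. Otherwise, reading $\be_0$ as zero, both $\be_z+\be_{jz}+\be_{-(j+1)z}$ and $\be_{(j+1)z}+\be_{-(j+1)z}$ lie in $\mathcal G$. Hence $\be_{(j+1)z}\equiv\be_{jz}+\be_z$ modulo $\Lambda$ for all $j$, which gives \eqref{eq:pe}.

\medskip
\textbf{Step 1: Positive weights.}
We construct a measure on zero-sum $k$-tuples of sites whose pair marginal, summed over all ordered pairs of coordinates, is uniform.

Let $\mu_1$ be uniform on the vertical tuples. Its pair marginal is uniform on the pairs with equal positions, so $\mu_1$ suffices if $d=0$. Suppose that $d\ge1$. Let $\mu_2$ be given by uniformly random parameters in \eqref{eq:hor}. Its pair marginal is uniform on the pairs with distinct positions.

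To sample $\mu_3$, choose two distinct positions uniformly. Put $\gamma$ sites at the first and $k-\gamma$ at the second, with uniformly random weights subject to summing to zero at each position. The pair marginal of $\mu_3$ is constant on the pairs with distinct positions. It is also constant on the pairs with equal positions, except that when $\gamma=2$ it has a constant excess on the pairs of identical sites.

Finally, let $\mu_4$ have density $1-k^{-2}|\{i<j:\lambda_i=\lambda_j\}|$ with respect to $\mu_1$, where $\lambda_1,\dots,\lambda_k$ are t weights. Under $\mu_1$, any four weights are independent and uniform. So the pair marginal of $\mu_4$ is constant on the pairs with equal positions, except for a constant deficit on the pairs of identical sites.

Start with $\mu_3$ and add a multiple of $\mu_4$ to cancel the excess, if there is one. Then add a large multiple of $\mu_1$, and the multiple of $\mu_2$ that makes the pair marginal uniform.

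Let $\cT$ be the set of index vectors in the support of the resulting measure. Its members are zero-sum, and it has the weights required in Lemma~\ref{lem:prep}, with all edge types occurring. Moreover, $\cT$ contains the index vector of every vertical clique, and it contains $\bg+\bg'$ for all $\bg,\bg'\in\mathcal G$. It remains to show that every admissible graph $G_0$ is $\cT$-divisible.

\medskip
\textbf{Step 2: Degree vectors.}
Encode the degree vector of a vertex $u\in V_z$ by
\[
\Big(r(u),\ \big(\deg(u,V_y)+r(u)\mathbf 1_{y=z}\big)_{y\ne0}\Big).
\]
This encoding is linear and injective, and it sends $\bv-\be_z$ to $(1,\bv)$. Let $\bg_0:=\be_z+\be_{-z}$ if $z\ne0$, and $\bg_0:=0$ otherwise. For each $\bg\in\mathcal G$, the vector $\bg_0+\bg$ lies in $\cT$ and has a positive coordinate at $z$. The vectors $(1,\bg_0+\bg)$ generate $\Z\times\Lambda$. By \ref{D1}, \ref{D2} and \eqref{eq:pe}, this lattice contains the encoded degree vector of $u$ in $G_0$.

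\medskip
\textbf{Step 3: Edge vectors.}
Let $\Lambda^*$ be the lattice generated by $\{c(\bv):\bv\in\cT\}$. The map $\bv\mapsto c(\bv)$ is a polynomial of degree two, so it is defined for all integer vectors. Write $\Delta_\bg$ for the forward difference in direction $\bg$. For integers $a_\bg$, Newton's formula gives
\[
c\Big(\sum_{\bg}a_\bg\bg\Big)=c(0)+\sum_{\bg}a_\bg\Delta_\bg c(0)+\sum_\bg\binom{a_\bg}2\Delta_\bg^2c(0)+\sum_{\{\bg,\bg'\}}a_\bg a_{\bg'}\Delta_\bg\Delta_{\bg'}c(0),
\]
where the last sum is over pairs of distinct elements of $\mathcal G$. Every term on the right lies in $\Lambda^*$. Hence $c(\bv)\in\Lambda^*$ for all $\bv\in\Lambda$.

Encode the edge vector of a graph by the numbers
\[
e(G)\big/\tbinom k2,\qquad b_z:=\sum_{u\in V_z}r(u),\qquad e(V_z),\qquad e(V_y,V_z),
\]
for distinct nonzero labels $y,z$. This encoding is again linear and injective. It sends $c(\bv)$ to the numbers $1$, $v_z$, $\binom{v_z}2$ and $v_yv_z$. Take $\bv=0$, $p\be_z$, $2p\be_z$ and $p\be_y+p\be_z$, and form differences. We find that $\Lambda^*$ contains vectors whose only nonzero coordinates are, respectively:
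\begin{itemize}
\item the first coordinate, equal to $1$;
\item $b_z=p$ and $e(V_z)=\binom p2$;
\item $e(V_z)=p^2$;
\item $e(V_y,V_z)=p^2$.
\end{itemize}
Combining the second and third gives the vector whose only nonzero coordinate is $b_z=p^3$. So $c(G_0)\in\Lambda^*$ by \ref{D1} and \ref{D3}.

Thus $G_0$ is $\cT$-divisible. Deleting vertical cliques preserves this, and Lemma~\ref{lem:prep} completes the proof.
\end{proof}

\section{The cells and their absorber}\label{sec:gadget}

All objects in this section have size bounded in terms of $k$.

\begin{lemma}\label{lem:girth}
There are a finite set $L$, a function $\lambda:L\to\F$ and partitions $\Pi_1,\dots,\Pi_{h/p}$ of $L$ into $\kappa$-sets, called \emph{rods}, such that:
\begin{enumerate}[label=(L\arabic*)]
\item $|L|$ is coprime to $k$, and $\lambda$ takes each value equally often;
\item\label{L2} $\lambda$ is injective on each rod;
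\item\label{L3} the incidence graph between $L$ and any at most $h$ rods is a forest.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the free product of $h/p$ cyclic groups of order $\kappa$. The kernel $K$ of the natural map $\Gamma\to\Z_\kappa^{h/p}$ is free by the Kurosh subgroup theorem, and free groups are residually finite $p$-groups (see~\cite[Chapter 6]{Ro}). So $K$ has a normal subgroup of $p$-power index which contains no nontrivial reduced word with at most $h$ syllables. Let $K'$ be the intersection of its finitely many conjugates in $\Gamma$. Then $K'$ also has $p$-power index in $K$. Hence $Q:=\Gamma/K'$ is finite, and each prime factor of $|Q|$ divides $\kappa$.

Put $L:=Q\times\F$. Let $\Pi_i$ consist of the sets $X\times\{c\}$, where $X$ is a left coset of the $i$th cyclic factor and $c\in\F$. A cycle through at most $h$ rods would give a nontrivial reduced word in $K'$ with at most $h$ syllables. This proves \ref{L3}.

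Let $\theta:Q\to\Z_\kappa$ be the homomorphism sending each generator to $1$, and fix an injection $\xi:\Z_\kappa\to\F$. Then $\lambda(g,c):=c+\xi(\theta(g))$ has the other properties.
\end{proof}

Let $R:=L\times[\kappa]$, and give $(a,y)\in R$ the weight $\lambda(a)$. For each rod $X$, call $X\times[\kappa]$ a \emph{cell}. Apply Lemma~\ref{lem:net} to each cell, taking one of the partitions to be $\{\{a\}\times[\kappa]:a\in X\}$. Call the sets in the other $p$ partitions \emph{rows}. Thus each row contains exactly one element over each $a\in X$.

The cells over $\Pi_i$ partition $R$, so their rows can be arranged into $p$ partitions of $R$. Altogether we obtain $h$ partitions $\mathcal R_1,\dots,\mathcal R_h$ of $R$ into rows, with the following property.
\begin{enumerate}[label=$(\star)$]
\item\label{star} Any two rows of the same cell either intersect or belong to the same $\mathcal R_i$.
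\end{enumerate}
Two rows share at most one element, by Lemma~\ref{lem:net} and \ref{L3}. Let $T$ be the graph on $R$ whose edges are the pairs lying in a row.

Let $W:=\{w\in\F^L:\sum_aw_a=1\}$, which we identify with $\F^{|L|-1}$ by an affine bijection. Give $(a,y)\in R$ the position $\be_a\in W$.

\begin{lemma}[Absorber]\label{lem:abs}
There is a graph $K^*\supseteq T$, with vertices placed at sites in $W\times\F$, such that $K^*$ decomposes into standard cliques and $K^*-E(T)$ decomposes into zero-sum cliques.
\end{lemma}

\begin{proof}
Let $t_0$ be a large multiple of $h$. Place $t_0$ vertices at each site of $W\times\F$, including the vertices of $R$. Split the vertices at each site into sets of size $h$, and let $K^*$ consist of all pairs not contained in one of these sets. The edges of $T$ join distinct positions, so $T\subseteq K^*$.

In $K^*$, the number of neighbours of any vertex at any site is a multiple of $h$. The number of edges within a site, or between two sites, is a multiple of $h^2/2$. Hence $K^*$ is admissible, and so is its restriction to any one position. Applying Lemma~\ref{lem:line} to each line of $W$, and Lemma~\ref{lem:full} with $d=0$ to each position, we obtain a decomposition into standard cliques.

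Next we check that $T$ is admissible. It is $h(k-2)$-regular on $R$, so $r(u)=p^3k(k-2)$ for $u\in R$, and $\binom k2$ divides $e(T)$. If $a$ and $a'$ are distinct points of a rod, then each vertex over $a$ has exactly $p$ neighbours over $a'$. There are then $p\kappa$ edges between the two sets, and $p^2\mid p\kappa$. There are no other edges. This proves \ref{D1}--\ref{D3}.

So $K^*-E(T)$ is admissible. Its complement has maximum degree less than $hk$, and Lemma~\ref{lem:full} applies because $t_0$ is large.
\end{proof}

\section{Proof of Theorem~\ref{thm:tech}}\label{sec:tech}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Let $E:=V(S)$. Asymptotic notation refers to $s\to\infty$. Choose $Z\subseteq Z^*$ with $|Z|\equiv s\pmod h$, and split $E\setminus Z$ into sets $E_1,\dots,E_b$ of size $h$.

Put $m:=s^3$ and $N:=q^m$. Both $|R|$ and $p$ are coprime to $k$, so we can choose an integer $\tau$ with
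\begin{equation}\label{eq:tau}
m^3\le\tau\le2m^3,\qquad p^3\mid\tau,\qquad |R|\tau\equiv1-2s\pmod k .
\end{equation}
The set of new points is $U:=\F^m\times R\times\Z_\tau$. The point $(x,u,\beta)$ has position $x$ and the same weight as $u$. Each site thus has $t:=|R|\tau/q$ points, and $t$ is a multiple of $\kappa\tau$.

\medskip
\textbf{Step 1: Place the cells at random.}
For all $g\in[b]$, $\alpha\in\Z_\tau$ and $a\in L$, choose independent uniformly random permutations $\pi_{g,\alpha,a}$ of $\F^m$. Fix a bijection $\iota:R\to[|R|]$. For each triple $\sigma=(g,\alpha,x)$ with $x\in\F^m$, embed $R$ in $U$ by
\[
u=(a,y)\longmapsto\big(\pi_{g,\alpha,a}(x),\ u,\ \alpha+g\,\iota(u)\big),
\]
and call the image $R_\sigma$. For each fixed $g$, these \emph{copies} partition $U$. Define
\[
f_\sigma(w):=\sum_{a\in L}w_a\,\pi_{g,\alpha,a}(x)\quad(w\in W),\qquad v_{\sigma,a}:=\big(1,\pi_{g,\alpha,a}(x)\big)\in\F^{m+1}.
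\]

\begin{claim}\label{cl:random}
The permutations can be chosen so that the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For any $j\le s$ distinct triples $\sigma$, the $j|L|$ vectors $v_{\sigma,a}$ have rank at least $j|L|-j$.
\item\label{R2} For all $g,\alpha$ and $w$, the map $x\mapsto f_{(g,\alpha,x)}(w)$ takes each value fewer than $m$ times.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $j$ triples and reveal their vectors one at a time. Each vector is uniform on at least $N-s$ values, so it lies in the span of the earlier ones with conditional probability at most $2q^{s|L|}/N$. There are at most $(s\tau N)^j$ choices of triples. Hence \ref{R1} fails with probability at most
\[
\sum_{j=1}^s(s\tau N)^j\,2^{j|L|}\Big(\frac{2q^{s|L|}}N\Big)^{j+1}\le\frac{\exp(O(s^2))}N=o(1).
\]
For \ref{R2}, choose $a$ with $w_a\ne0$ and condition on all permutations other than $\pi_{g,\alpha,a}$. A given value is taken at $m$ given arguments with probability at most $(N-m)!/N!$. So it is taken at least $m$ times with probability at most $1/m!$. The union bound gives failure probability $O(s\tau N/m!)=o(1)$.
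\end{proof}

\textbf{Step 2: Prescribe the blocks meeting $E$.}
Keep all blocks of $S$. For each $g\in[b]$ and $i\in[h]$, add the $i$th point of $E_g$ to every row of $\mathcal R_i$ in every copy $R_{(g,\alpha,x)}$. Call the resulting blocks \emph{exceptional}.

Next, index the points of $Z$ by $g=b+1,\dots,b+|Z|$. Add the point with index $g$ to each of the $\kappa$-sets
\[
\big\{(x,u,\alpha+g\,\iota(u)):u\in\{a\}\times[\kappa]\big\},\qquad x\in\F^m,\ a\in L,\ \alpha\in\Z_\tau,
\]
which we call \emph{$Z$-sets}. Each $Z$-set lies at a single site, and the $Z$-sets with a given index partition $U$.

Suppose that two points $(x,u,\beta)$ and $(x',u',\beta')$ lie in a common copy or $Z$-set with index $g$. Then $u\ne u'$ and $\beta-\beta'=g(\iota(u)-\iota(u'))$. This determines $g$, because $\tau>s|R|$. So any two copies or $Z$-sets share at most one point.

Consequently, the blocks chosen so far cover each pair meeting $E$ exactly once. Inside $U$, they cover exactly the pairs in the $Z$-sets and the edges of the copy $T_\sigma$ of $T$ on each $R_\sigma$, each once.

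\medskip
\textbf{Step 3: Attach the absorbers.}
Reserve all pairs lying in a copy or a $Z$-set. For each $\sigma$ in turn, we extend the embedding of $R$ to an embedding of $K^*$ in the complete graph on $U$. A vertex at site $(w,\lambda)$ is sent to a point at site $(f_\sigma(w),\lambda)$. We require that each edge of $K^*$ with an end outside $R$ is sent to a pair that is neither reserved nor already used.

This can be done greedily. By \ref{R2}, each site is requested $O(sm\tau)$ times in total. Call a point \emph{full} once it has been chosen $C_1sm$ times. If $C_1$ is a large constant, then at most $t/2$ points of any site ever become full. We never choose a full point. The graph of reserved and used pairs then always has maximum degree $O(sm)=o(t)$. So at each step only $t/2+o(t)$ points of the required site are unavailable.

We obtain edge-disjoint graphs $K^*_\sigma\supseteq T_\sigma$, which contain no pair from a $Z$-set and whose union has maximum degree $o(t)$. As $f_\sigma$ is affine, Lemma~\ref{lem:abs} shows that $K^*_\sigma$ decomposes into standard cliques and that $K^*_\sigma-E(T_\sigma)$ decomposes into zero-sum cliques. We take the latter cliques as blocks.

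\medskip
\textbf{Step 4: Complete the clusters.}
The uncovered pairs form the complete graph on $U$, minus the pairs in $Z$-sets, minus an edge-disjoint family of standard cliques. For each line in $\F^m$, the uncovered pairs with distinct positions on that line decompose into horizontal cliques by Lemma~\ref{lem:line}.

Now fix a position. Let $G_0$ be the complete graph on its $qt$ points, minus the pairs in $Z$-sets. We check that $G_0$ is admissible. Write $\zeta:=|Z|$, so that $\zeta\equiv s\pmod k$ and $\zeta\equiv k\pmod{p\kappa}$. The graph $G_0$ is regular of degree
\[
qt-1-\zeta(k-2)=qt+(\zeta-1)-\zeta\kappa .
\]
This is divisible by $\kappa$. It is also congruent to $qt-1+2s\equiv0$ modulo $k$, by \eqref{eq:tau}. So \ref{D1} holds. Next, modulo $p$ we have
\[
r(u)=\frac{qt}\kappa+\frac{\zeta-1}\kappa-\zeta\equiv0+1-1=0 .
\]
Each point has $t$ neighbours at every other site, and $t-1-\zeta(k-2)\equiv0\pmod p$ neighbours at its own site. This gives \ref{D2}. Finally, \ref{D3} holds because $p^3\mid t$.

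The uncovered pairs at this position form $G_0$ minus some vertical cliques. By Lemma~\ref{lem:full} with $d=0$, they decompose into vertical cliques.

We have now built a Steiner system $S'$ on $E\cup U$ that contains $S$, and all of its blocks inside $U$ are zero-sum. Its order $s'=s+N|R|\tau$ satisfies $s'\equiv k\pmod{p\kappa}$ and $s'\le\exp(O(s^3))$.

\medskip
\textbf{Step 5: Bound the deficiency.}
Let $M$ be a matching in $S'-Z^*$. Let $j\le s$ be the number of exceptional blocks in $M$, and let $Y$ be the set of points of $U$ not covered by $M$. Since $Z\subseteq Z^*$, every other block of $M$ lies inside $E$ or inside $U$.

\begin{claim}\label{cl:cost}
We have $|Y|\ge j$.
\end{claim}

\begin{proof}
The labels of $U$ sum to zero, because $p\mid t$. Let $A$ be the sum of the labels of all points of $U$ covered by exceptional blocks of $M$. Then $A=-\sum_{u\in Y}\varphi(u)$, so $\rk A\le|Y|$.

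Suppose that the exceptional blocks of $M$ come from $j'$ copies. Consider one such copy $R_\sigma$, and let $j_\sigma\in[h]$ be the number of blocks coming from it. By \ref{star}, any two exceptional blocks from the same cell intersect, either in $U$ or in $E$. So these $j_\sigma$ blocks correspond to distinct rods. If $n_a$ of these rods contain $a\in L$, then the contribution of $R_\sigma$ to $A$ is
\[
\sum_{a\in L}n_a\lambda(a)\,v_{\sigma,a}v_{\sigma,a}^{\mathsf T}.
\]
By \ref{L3}, we have $\sum_{a:\,n_a\ge2}(n_a-1)\le j_\sigma-1$. Hence at least $\kappa j_\sigma-2(j_\sigma-1)$ points $a$ have $n_a=1$. By \ref{L2}, at most $j_\sigma$ of them have weight zero. So the number of nonzero coefficients $n_a\lambda(a)$ is at least $(\kappa-3)j_\sigma+2\ge j_\sigma+2$.

Summing over the copies, we can write $A=VDV^{\mathsf T}$. Here $D$ is an invertible diagonal matrix of order $\ell\ge j+2j'$, and the columns of $V$ are the corresponding vectors $v_{\sigma,a}$. Deleting vectors from a family does not increase the dimension of its space of linear relations. So \ref{R1} gives $\rk V\ge\ell-j'$. By Sylvester's rank inequality,
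\[
|Y|\ge\rk A\ge2\rk V-\ell\ge\ell-2j'\ge j.\qedhere
\]
\end{proof}

The blocks of $M$ inside $E$ form a matching in $S-Z^*$. Hence $M$ misses at least $\df(S-Z^*)-j$ points of $E\setminus Z^*$. Together with Claim~\ref{cl:cost}, this gives $\df(S'-Z^*)\ge\df(S-Z^*)$.

The deficiency of a $k$-graph is congruent to its order modulo $k$. As $N\equiv1\pmod k$, it follows from \eqref{eq:tau} that
\[
\df(S'-Z^*)-\df(S-Z^*)\equiv|U|\equiv1-2s\pmod k .
\]
The existence of $S$ implies $k\mid s(s-1)$, so $(1-2s)^2\equiv1\pmod k$. The difference is therefore nonzero, and so it is at least one.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Wilson's theorem, there is a Steiner system $S_0$ with block size $k$ whose order $n_0$ is a large constant with $n_0\equiv k\pmod{pk\kappa}$. Fix a set $Z^*$ of $h$ of its points. Applying Theorem~\ref{thm:tech} repeatedly, we obtain systems $S_i$ of increasing orders $n_i$ with $\df(S_i-Z^*)\ge i$.

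Since $n_0$ is large, we have $n_{i+1}^4\le\exp(n_i^4)$ for all $i$. Hence $\log^*n_i\le i+O(1)$. Given a matching in $S_i$, deleting its blocks that meet $Z^*$ uncovers at most $\kappa h$ points outside $Z^*$. Therefore
\[
\df(S_i)\ge\df(S_i-Z^*)-\kappa h\ge\log^*n_i-O(1).
\]
The bound on the chromatic index follows from \eqref{eq:chi} with $D=(n_i-1)/(k-1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:regular}}\label{sec:regular}

The notation in this section is independent of \eqref{eq:const}.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Fix primes $p\ge k$ and $t>p+1$. Let $m$ be large, and put $N:=p^m$. Let $H_0$ be the $k$-partite $k$-graph whose parts $V_1,\dots,V_k$ are copies of $\F_p^m$ and whose edges are the tuples $(x+iy)_{i\in[k]}$ with $x,y\in\F_p^m$. Any two vertices in different parts lie in exactly one edge.

There are $\ell:=\binom{m+k-3}{k-2}$ monomials of degree $k-2$ in $m$ variables. Let $\Phi(x)\in\F_p^\ell$ list their values at $x$, and give $x\in V_i$ the label
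\[
\psi(x):=(-1)^i\binom{k-1}{i-1}\Phi(x).
\]
The labels on each edge sum to zero, since a $(k-1)$th finite difference annihilates polynomials of degree $k-2$. The labels in each part also sum to zero, since every monomial omits some variable. As $k-2<p$, the monomials are linearly independent as functions. So some set $B\subseteq V_1$ has labels forming a basis of $\F_p^\ell$.

\medskip
\textbf{Step 1: Prescribe the residue.}
Put $s:=\lfloor\ell/2\rfloor$, and fix $s$-sets $X_i\subseteq V_i$ for $2\le i\le k$. Let $X_1$ range over the $s$-subsets of $B$, and put $X:=X_1\cup\dots\cup X_k$. The vector
\[
\mathbf r:=-t\sum_{x\in X}\psi(x)
\]
takes at least $2^\ell/(\ell+1)$ different values. On the other hand, at most $(kN+1)^j$ vectors are sums of at most $j$ labels, with repetitions allowed. So we can choose $X_1$ such that every representation of $\mathbf r$ as a sum of labels has $\Omega(\ell/m)=\Omega(m^{k-3})$ terms.

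\medskip
\textbf{Step 2: Restore regularity with weights.}
Put $D_0:=N-(k-1)s$. In $H_0-X$, a vertex $u$ has degree
\[
D_0+\sum_{e\in E(H_0):\,u\in e}\max\{|e\cap X|-1,0\}.
\]
So $H_0-X$ has $D_0(N-s)+j_0$ edges, where $0\le j_0=O(s^2)$. Delete any $j_0$ edges, and give each remaining edge weight $p$. All weighted degrees are now multiples of $p$. Their average in each part is $D:=pD_0$, and their total absolute deviation from $D$ is $O(s^2)$. It therefore suffices to perform $O(s^2)$ transfers, each of which moves $p$ units of weighted degree between two vertices of the same part.

First let $u,w\in V_i$ be distinct vertices such that the affine line through them avoids $X_i$. Put $z:=w-u$. Each edge $(x_j)_{j\in[k]}$ of $H_0$ through $u$ determines a cluster of edges
\[
\big(x_j+(\alpha+j\beta)z\big)_{j\in[k]},\qquad\alpha,\beta\in\F_p,
\]
on the $k$ lines $x_j+\F_pz$. In this cluster, the $p$ edges through $u$ cover each vertex outside $V_i$ exactly once, and so do the $p$ edges through $w$. Subtracting $1$ from the weights of the former and adding $1$ to those of the latter transfers $p$ units from $u$ to $w$. No other weighted degree changes.

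There are $N/p$ such clusters, and they are vertex-disjoint outside $V_i$. Since $s^2=o(N)$, one of them avoids $X$, the deleted edges and all edges altered in earlier transfers. We use that one.

For arbitrary $u,u'\in V_i\setminus X$, transfer through a third vertex $w$ for which the lines $uw$ and $u'w$ both avoid $X_i$. Only $O(s)$ choices of $w$ are excluded. At the end, every vertex of $H_0-X$ has weighted degree $D$, and every edge has weight at most $p+1<t$.

\medskip
\textbf{Step 3: Realize the weights.}
Replace each vertex $u$ of $H_0-X$ by the $t$ vertices $(u,\alpha)$ with $\alpha\in\F_t$, all with the same label as $u$. Replace each edge $(u_1,\dots,u_k)$ of weight $j$ by the edges
\[
\big((u_i,\alpha+i\beta)\big)_{i\in[k]},\qquad\alpha\in\F_t,\ \beta\in[j].
\]
The resulting $k$-graph $H$ is linear and $D$-regular, and has $n=kt(N-s)=\Theta(D)$ vertices. The labels on each edge sum to zero, while the labels of all vertices sum to $\mathbf r$. So the vertices missed by any matching have label sum $\mathbf r$. By Step~1, we obtain $\df(H)=\Omega(m^{k-3})=\Omega(\log^{k-3}D)$. Since $n=\Theta(D)$, this and \eqref{eq:chi} give both assertions.
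\end{proof}

\section{Concluding remarks}

Our construction of Steiner systems uses $k\ge5$ both in the definition of horizontal cliques and in Claim~\ref{cl:cost}. Theorem~\ref{thm:regular} shows that regularity and linearity do not force bounded deficiency when $k=4$, even for degrees linear in $n$. We were unable to decide what happens when every pair is covered.

\begin{question}
Does every Steiner system $S(2,4,n)$ have deficiency $O(1)$?
\end{question}

We do not expect the rate $\log^*n$ in Theorem~\ref{thm:main} to be optimal. It arises because each application of Theorem~\ref{thm:tech} gains only a constant and increases the order exponentially. A natural replacement for Conjecture~\ref{conj} is the following.

\begin{question}
For fixed $k$, does every Steiner system $S(2,k,n)$ have deficiency $(\log n)^{O(1)}$?
\end{question}

\end{document}
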